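\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}

\begin{document}

\title{Ideals with the tiniest powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How few generators can the powers of an ideal with many generators have? Eliahou, Herzog and Mohammadi Saem showed that for squares of monomial ideals in $K[x,y]$, the answer is nine. We find the exact minimum in three wider settings: all powers of monomial ideals in two variables, squares of monomial ideals of height $n$ in $n$ variables, and all powers of arbitrary ideals of grade $n\ge2$ in a Noetherian local ring. In particular, nine drops to six as soon as one generator is allowed to be a binomial, and six is optimal.
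\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian local ring or a polynomial ring over a field $K$. All our ideals are proper, and homogeneous in the polynomial case. We write $\mm$ for the (homogeneous) maximal ideal, and $\mu(I)$ for the minimal number of generators of an ideal $I$. Given $\mu(I)=m$, what is the least possible value of $\mu(I^k)$? Eliahou, Herzog and Mohammadi Saem \cite{EHS} proved that for monomial ideals of $K[x,y]$ with $m\ge 6$, the least value of $\mu(I^2)$ is $9$. Their examples have $\mu(I^k)=5k+1$ for $k\ge3$, and they asked for the right extension of their results to $n$ variables. Gasanova \cite{G1} then constructed $\mm$-primary monomial ideals in any number $n\ge2$ of variables for which $\mu(I^k)$, for $k\ge2$, does not depend on $m$. In her examples, $\mu(I^k)=4k+1$ if $n=2$, and $\mu(I^2)=18$ if $n=3$. Further constructions appear in \cite{AHZ,AK1,AN}, and it is now known that the signs of the first differences of $\mu(I^k)$ can be prescribed on any initial segment \cite{AK2}. For the generators of large powers in two variables, see \cite{RR}. As far as we know, the bound $9$ has remained the only sharp lower bound for this problem when $m$ is large, apart from bounds for special classes such as ideals generated in a single degree \cite{HMZ}.

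We solve the problem in three settings. For $n,k\ge2$, set
$$
h(n,k)=\binom{n+k-1}{n-1}+\binom{n+k-2}{n-1}+\binom{n+k-3}{n-1}.
$$
Thus $h(n,2)=\binom{n+2}{2}$ and $h(2,k)=3k$.

\begin{Theorem}\label{exist}
Let $2\le n\le\depth R$. For every $m\ge n+2$, the ring $R$ has an ideal $I$ of grade $n$ with $\mu(I)=m$ and $\mu(I^k)=h(n,k)$ for all $k\ge2$.
\end{Theorem}

For instance, $K[x,y]$ has ideals with any number $m\ge4$ of generators whose squares need only six. None of the values $h(n,k)$ can be lowered.

\begin{Theorem}\label{optimal}
Let $I\subset R$ be an ideal of grade $n\ge2$. If $\mu(I)\ge n+2$, then $\mu(I^k)\ge h(n,k)$ for all $k\ge2$.
\end{Theorem}

For monomial ideals, we extend the main result of \cite{EHS} first to all powers, and then to any number of variables.

\begin{Theorem}\label{two}
Let $m\ge4$ and $k\ge2$. The least value of $\mu(I^k)$, over all monomial ideals $I\subset K[x,y]$ with $\mu(I)=m$, is
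$$
\min\{4k+1,\ 3k+m-3\}.
$$
\end{Theorem}

\begin{Theorem}\label{many}
Let $n\ge2$ and $m\ge n(n+2)$. The least value of $\mu(I^2)$, over all $\mm$-primary monomial ideals $I\subset K[x_1,\dots,x_n]$ with $\mu(I)=m$, is $3\binom{n+1}{2}$.
\end{Theorem}

The case $k=2$ of Theorem~\ref{two} is the result of \cite{EHS}, which we do not use. The values $4k+1$ and $3\binom{n+1}2$ are attained by the ideals of \cite{G1}, so our main contribution to the last two theorems lies in the lower bounds.

\smallskip
We use the following notation. The set of minimal monomial generators of a monomial ideal $J$ is denoted by $\G(J)$. For Laurent monomials $u,v$, we say that $u$ divides $v$, and write $u\mid v$, if $v/u$ has no negative exponent. The exponents of the variables $x,y$ in $u$ are denoted by $u_x,u_y$. Lastly, $[a,b]$ stands for the set of integers from $a$ to $b$.

\section{Preliminaries}\label{prelim}

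All our constructions but one rest on the following device. It underlies an example of Conca reported in \cite{HMZ}, and is used explicitly in \cite{G1}.

\begin{Lemma}\label{pad}
Let $J\subset R$ be an ideal, and let $w\in R$ satisfy $wJ\subseteq J^2$ and $w^2\in J^2$. If $J\subseteq I\subseteq J+(w)$, then $I^k=J^k$ for all $k\ge2$.
\end{Lemma}

\begin{proof}
The hypotheses give $I^2=IJ=J^2$. If $I^k=J^k$, then $I^{k+1}=IJ^k=J^{k+1}$.
\end{proof}

Our lower bounds for monomial ideals use Newton polyhedra. Let $I\subset K[x,y]$ be a monomial ideal with $\G(I)=\{u_1,\dots,u_m\}$, where $m\ge2$. We number the $u_i$ so that the exponents of $x$ strictly decrease, and hence those of $y$ strictly increase. The Newton polyhedron of $I$ is the convex hull of the exponent vectors of the monomials in $I$. Its vertices correspond to a subsequence of $u_1,\dots,u_m$ containing $u_1$ and $u_m$, whose terms we call the \emph{vertices} of $I$. An \emph{edge} of $I$ is a pair $(P,Q)$ of consecutive vertices, so that $P_x>Q_x$ and $P_y<Q_y$.

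Given an edge $(P,Q)$, we may assign positive weights to $x,y$ in such a way that the resulting degree $\omega$ on Laurent monomials satisfies
$$
\omega(P)=\omega(Q)\le\omega(u)\quad\text{for all }u\in\G(I).
$$
We set $\eps(u)=\omega(u)-\omega(P)$. We shall constantly use the fact that a proper divisor of $u$ has smaller weight than $u$. A Laurent monomial $z$ is called
\begin{itemize}
\item \emph{inner} if $Q_x<z_x<P_x$ and $P_y<z_y<Q_y$;
\item \emph{covered} if it is divisible by $P(Q/P)^s$ for some $s\in\ZZ$.
\end{itemize}
Both notions refer to the given edge. The vertices $P,Q$ are covered. Each element of $\G(I)$ is either a vertex, or inner for exactly one edge.

\begin{Lemma}\label{edge}
Let $(P,Q)$ be an edge of $I$, let $z$ be a Laurent monomial, and let $k\ge2$.
\begin{enumerate}
\item We have $P^{k-j}Q^j\in\G(I^k)$ for all $j\in[0,k]$.
\item If $z_x<P_x$ and $z_y<Q_y$, then $z$ is not covered. If in addition $\eps(z)\ge0$, then $z$ is inner.
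\item If some $zP^{k-1-j}Q^j$ is divisible by a product of $k$ covered monomials, then $z$ is covered.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) These monomials have the least weight occurring in $I^k$.

(2) In $P(Q/P)^s$, the exponent of $x$ is at least $P_x$ if $s\le0$, and that of $y$ is at least $Q_y$ if $s\ge1$. So $z$ is not covered. If $z_x\le Q_x$ or $z_y\le P_y$, then $z$ properly divides $Q$ or $P$, whence $\eps(z)<0$.

(3) Such a product is divisible by $P^k(Q/P)^s$ for some $s$, and then $P(Q/P)^{s-j}$ divides $z$.
\end{proof}

\section{Explicit constructions}

In this section $t$ is a positive integer, and we write
$$
X_i=x_i^t,\qquad \Pi=X_1\cdots X_n.
$$
We begin with the ideals of Theorem~\ref{exist}. All their generators but one are monomials in the $x_i$.

\begin{Proposition}\label{six}
Let $n\ge2$ and let $x_1,\dots,x_n\in\mm$ be a regular sequence, consisting of variables if $R$ is a polynomial ring. Let $m\ge n+2$ and $t=m-n-1$. Set $g=\Pi^4(X_1^7+\dots+X_n^7)$ and
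$$
I=(X_1^{12},\dots,X_n^{12},\,g)+\Pi^{10}(x_1,x_2)^{t-1}.
$$
Then $I$ has grade $n$, $\mu(I)=m$, and $\mu(I^k)\le h(n,k)$ for all $k\ge2$.
\end{Proposition}

\begin{proof}
The ideal $I$ has the same radical as $(x_1,\dots,x_n)$, so its grade is $n$. Set
$$
\qq=(X_1^{12},\dots,X_n^{12}),\quad J=\qq+(g),\quad v_i=\Pi^4X_i^7,\quad w=\Pi^{10}.
$$
Consider the monomials $X_i^{12}$ and $v_i$ for $i\in[1,n]$, together with $wx_1^sx_2^{t-1-s}$ for $s\in[0,t-1]$. Their exponent vectors are pairwise noncomparable. This is clear for the first $2n$ of them. Each of these has an exponent $\ge 11t$ and an exponent $\le 4t$, while the last $t$ have the same degree and have all their exponents in $[10t,11t-1]$. As the $x_i$ form a regular sequence, we always have
$$
x_1^{a_1}\cdots x_n^{a_n}\notin(x_1^{a_1+1},\dots,x_n^{a_n+1}).
$$
Hence none of our monomials lies in the ideal generated by the others, and they minimally generate an ideal $H\supseteq I$. The $m$ listed generators of $I$ are sums of disjoint nonempty sets of these monomials. They are therefore linearly independent modulo $\mm H$, and a fortiori modulo $\mm I$. Thus $\mu(I)=m$.

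Next we check the hypotheses of Lemma~\ref{pad}. Since $n\ge2$, we have $\Pi^{12}\in\qq^2$, so $w^2,wg\in\qq^2$. Fix $i$, and let $r=(\Pi/X_i)^2$. Then
$$
rv_i^2=wX_i^{12},\qquad X_j^{24}\mid rv_j^2\ \ (j\ne i),\qquad X_j^{12}X_l^{12}\mid v_jv_l\ \ (j\ne l).
$$
Since $g=v_1+\dots+v_n$, it follows that $wX_i^{12}-rg^2\in\qq^2$. Hence $wJ\subseteq J^2$, and $I^k=J^k$ for all $k\ge2$.

Finally, we have $g^3\in\qq^3$. Indeed, $g^3$ is a sum of terms $\Pi^{12}X_i^7X_j^7X_l^7$. If $n\ge3$, then $\Pi^{12}\in\qq^3$. If $n=2$, then two of the indices $i,j,l$ coincide, so $X_i^7X_j^7X_l^7\in\qq$. Therefore
$$
I^k=\qq^k+g\qq^{k-1}+g^2\qq^{k-2},
$$
and this ideal is generated by $h(n,k)$ elements.
\end{proof}

\begin{Example}
For $n=2$ and $m=7$, we get $g=x^{44}y^{16}+x^{16}y^{44}$ and
\begin{align*}
I&=(x^{48},\ y^{48},\ g,\ x^{43}y^{40},\ x^{42}y^{41},\ x^{41}y^{42},\ x^{40}y^{43}),\\
I^2&=(x^{96},\ x^{48}y^{48},\ y^{96},\ x^{48}g,\ y^{48}g,\ g^2).
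\end{align*}
\end{Example}

We turn to monomial ideals. The next family is due to Gasanova \cite[Section~2]{G1}. We include the short verification.

\begin{Proposition}\label{gas}
Let $n\ge2$, $m>2n$ and $t=m-2n$. In $K[x_1,\dots,x_n]$, let
$$
J=(X_1^4,\dots,X_n^4,\ X_1^2\Pi,\dots,X_n^2\Pi),\qquad I=J+\Pi^2(x_1,x_2)^{t-1}.
$$
Then $\mu(I)=m$ and $\mu(I^2)\le3\binom{n+1}2$. If $n=2$, then $\mu(I^k)\le4k+1$ for all $k\ge2$.
\end{Proposition}

\begin{proof}
None of the $m$ listed monomials divides another. For $i\ne j$ we have
$$
X_i^4\Pi^2=(X_i^2\Pi)^2,\qquad X_i^4\cdot X_j^2\Pi\mid X_i^2\Pi^3,\qquad X_i^4X_j^4\mid\Pi^4.
$$
So Lemma~\ref{pad} applies with $w=\Pi^2$, and $I^k=J^k$ for $k\ge2$. Since $X_i^4X_j^4$ divides $X_i^2\Pi\cdot X_j^2\Pi$ for $i\ne j$, we get
$$
\mu(J^2)\le\binom{n+1}2+n^2+n=3\binom{n+1}2.
$$
If $n=2$, then $J^k$ is generated by monomials of degree $4k$ in $X_1,X_2$.
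\end{proof}

When $m<k+4$, a different family does better. For $m=5$, an ideal with $\mu(I^k)=3k+2$, due to Eliahou, already appears in \cite{HMZ}.

\begin{Proposition}\label{three}
Let $m\ge4$, $t=m-3$, $X=x^t$ and $Y=y^t$. In $K[x,y]$, let
$$
J=(X^3,X^2Y,Y^3),\qquad I=J+XY^2(x,y)^{t-1}.
$$
Then $\mu(I)=m$ and $\mu(I^k)\le3k+m-3$ for all $k\ge2$.
\end{Proposition}

\begin{proof}
Again, none of the $m$ listed monomials divides another. The sums of $k$ elements of $\{0,2,3\}$ make up $[0,3k]\setminus\{1\}$. Hence $J^k$ is generated by the $3k$ monomials $X^iY^{3k-i}$ with $i\ne1$. A product of $k$ generators of $I$ is a multiple of one of them, unless it lies in $XY^{3k-1}(x,y)^{t-1}$. Thus $\mu(I^k)\le3k+t$.
\end{proof}

\section{Optimality for arbitrary ideals}

Here we prove Theorem~\ref{optimal}. Combined with Proposition~\ref{six}, it yields Theorem~\ref{exist}. The case $k=2$ can also be derived from the theorem of Eakin and Sathaye \cite{ES}. To treat all powers at once, we bound the multiplicity of the fiber ring. The standard facts on reductions recalled below can be found in \cite[Chapter~8]{HS}.

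\begin{proof}[Proof of Theorem~\ref{optimal}]
After localizing at $\mm$ and making the usual faithfully flat extension, we may assume that $R$ is local with infinite residue field $\kappa$. Let
$$
F=\bigoplus_{k\ge0}I^k/\mm I^k,
$$
so that $\mu(I^k)=\dim_\kappa F_k$. Its Krull dimension $\ell$ satisfies $\ell\ge\height I\ge n$, and $F$ is finite over a polynomial subring $D$ generated by $\ell$ linear forms. If $\ell>n$, then $\dim_\kappa F_k\ge\binom{n+k}{n}\ge h(n,k)$.

Assume then that $\ell=n$. The linear forms lift to generators $f_1,\dots,f_n$ of a reduction $\qq$ of $I$. Since $\qq$ has grade $n$, the $f_i$ form a regular sequence. Let $L$ be the fraction field of $D$, let $E=F\otimes_DL$, and let $W\subseteq E$ be the $L$-span of the image of $F_1$. Then $W$ contains $1$ and generates $E$ as an $L$-algebra.

\smallskip
\textbf{Claim: $\dim_LE\ge3$.}
Suppose that $\dim_LE\le2$. Then $W=E$. Consider the finite extension of Rees rings $\mathcal A=R[\qq\tau]\subseteq\mathcal B=R[I\tau]$, where $\tau$ is an indeterminate. As the $f_i$ form a regular sequence, $\mathcal A/\qq\mathcal A$ is a polynomial ring in $n$ variables over $R/\qq$, and $\mathcal A/\mm\mathcal A=D$. Let $A\subseteq B$ be the localizations of $\mathcal A\subseteq\mathcal B$ at the multiplicative set $\mathcal A\setminus\mm\mathcal A$. Then $A$ is local with $A/\mm A=L$, and $B$ is a finite $A$-module with $B/\mm B=E$. By Nakayama's lemma, $B$ is generated by $I\tau$ as an $A$-module, and $B/A$ is cyclic.

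Now $f_1\tau$ is a unit of $A$. Hence $f_1B=(f_1\tau)IA=IA$. Likewise $f_1A=\qq A$, because $f_i\cdot f_1\tau=f_1\cdot f_i\tau$. Since $f_1$ is a nonzerodivisor on $B$, and since $R/\qq\to A/\qq A$ is a flat local homomorphism, we obtain
$$
B/A\ \cong\ IA/\qq A\ \cong\ (I/\qq)\otimes_{R/\qq}A/\qq A.
$$
Tensoring with $L$ shows that $I/\qq$ is cyclic. Thus $\mu(I)\le n+1$, a contradiction. The claim follows.

\smallskip
In particular $\dim_LW\ge2$. If $\dim_LW\ge3$, there are $a,b\in F_1$ such that $1,a,b$ are linearly independent over $D$. If $\dim_LW=2$, then $E=L[a]$ for some $a\in F_1$, and by the claim $1,a,a^2$ are linearly independent over $D$. In both cases
$$
\dim_\kappa F_k\ \ge\ \dim_\kappa D_k+\dim_\kappa D_{k-1}+\dim_\kappa D_{k-2}\ =\ h(n,k).\qedhere
$$
\end{proof}

The hypothesis $\mu(I)\ge n+2$ cannot be relaxed. The ideal $(x_1^2,x_1x_2,x_2^2,x_3,\dots,x_n)$ has $n+1$ generators, and its square needs fewer than $\binom{n+2}2$.

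\section{Optimality for monomial ideals in two variables}

Let $I\subset K[x,y]$ and $u_1,\dots,u_m$ be as in Section~\ref{prelim}, and fix $k\ge2$. Dividing $I$ by a monomial, we assume that $u_1$ is a power of $x$ and $u_m$ is a power of $y$. We sort the generators of $I^k$ into boxes placed along the edges. For an ideal with a single edge, this is the box decomposition of Gasanova \cite{G2}.

Given an edge $(P,Q)$, let $C$ be the set of inner elements of $\G(I)$. For $j\in[0,k-1]$, let
$$
M_j=P^{k-1-j}Q^j,\qquad C_j=\{z\text{ inner}\ :\ zM_j\in\G(I^k)\}.
$$
Each $C_j$ is an antichain for divisibility. If $zM_j=c_1\cdots c_k$ with all $c_i\in\G(I)$, then
\begin{equation}\label{add}
\eps(z)=\eps(c_1)+\dots+\eps(c_k),\qquad\text{with all }\eps(c_i)\ge0.
\end{equation}

\begin{Lemma}\label{box}
With this notation, the following hold.
\begin{enumerate}
\item If $v$ is inner and $vM_j\in I^k$, then some element of $C_j$ divides $v$. This applies in particular to all $v\in C$.
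\item We have $\mu(I^k)\ge1+\sum\big(k+|C_0|+\dots+|C_{k-1}|\big)$, where the sum runs over all edges.
\item If $P=u_1$ and $w\in C\setminus C_0$, then $2(u_2)_y\le w_y$. If $Q=u_m$ and $w\in C\setminus C_{k-1}$, then $2(u_{m-1})_x\le w_x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take an element of $\G(I^k)$ dividing $vM_j$, and write it as $zM_j$ for a Laurent monomial $z$. Then $z\mid v$, and $\eps(z)\ge0$ by \eqref{add}. So $z$ is inner by Lemma~\ref{edge}(2).

(2) If there are $r$ edges, Lemma~\ref{edge}(1) provides $rk+1$ elements of $\G(I^k)$. For $z\in C_j$, the exponent of $x$ in $zM_j$ lies strictly between its exponents in two consecutive ones, namely $PM_j$ and $QM_j$. Hence no generator is counted twice.

(3) By symmetry, it is enough to prove the first statement. The monomial $wu_1^{k-1}$ is properly divisible by a product of $k$ elements of $\G(I)$. At least two of the factors differ from $u_1$, since no element of $\G(I)$ properly divides $w$. Now compare the exponents of $y$.
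\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
The stated minimum is an upper bound by Propositions~\ref{gas} and~\ref{three}, the latter being sufficient when $m=4$. We prove the lower bound.

Let $r$ be the number of edges of $I$, and let $r'\le r$ be the number of those with $C\ne\emptyset$. Lemma~\ref{box} gives $\mu(I^k)\ge(r+r')k+1$. So we may assume $r+r'\le3$. If $r'=0$, then $m=r+1$, whence $m=4$, $r=3$ and $\mu(I^k)\ge3k+m-3$. There remain two cases, both with $r'=1$. We let $(P,Q)$ be the edge with $C\ne\emptyset$, and set $\sigma=|C_0|+\dots+|C_{k-1}|$.

\medskip\noindent
\textbf{Case 1: $r=2$.}
By symmetry we may take $P=u_1$ and $Q=u_{m-1}$. Then $|C|=m-3$, and by Lemma~\ref{box}(2) it suffices to show that
$$
\sigma\ge\min\{2k,\ k+m-4\}.
$$
No $C_j$ is empty, so this holds if $|C_0|\ge|C|$. Assume $|C_0|<|C|$. Then $|C|\ge2$, and Lemma~\ref{box}(3) gives $2(u_2)_y<Q_y$. We show that $|C_j|\ge2$ for all $j$.

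Suppose that $C_j=\{z\}$. Then $z$ divides all elements of $C$, and does so properly since $|C|\ge2$. By \eqref{add}, a factorization of $zM_j$ into $k$ generators involves only $P,Q$ and $u_m$. Since $z$ is not covered, Lemma~\ref{edge}(3) shows that $u_m$ occurs and is not covered. In particular $\eps(u_m)\le\eps(z)$.

Let $s=\lfloor (u_m)_y/Q_y\rfloor\ge1$. Since $(u_m)_y\le(zM_j)_y<(j+1)Q_y$, we have $s\le j$. Put $z'=u_m(P/Q)^s$. Then $0\le z'_y<Q_y$. Also $z'_x<P_x$, for otherwise $P\mid z'$ and $u_m$ would be covered. As $\eps(z')=\eps(u_m)\ge0$, we see that $z'$ is inner. Moreover
$$
z'M_j=u_mP^{k-1-j+s}Q^{j-s}\in I^k.
$$
Hence $z\mid z'$ by Lemma~\ref{box}(1), and $\eps(z')\le\eps(z)$ forces $z=z'$.

Now let $v=zu_2/P$. We have $\eps(v)\ge0$ and $v_x<z_x$. Since $z\mid u_2$, we also have $v_y\le2(u_2)_y<Q_y$. So $v$ is inner and not divisible by $z$. Yet
$$
vM_j=u_2u_mP^{k-2-j+s}Q^{j-s}\in I^k,
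$$
which contradicts Lemma~\ref{box}(1). This settles Case 1.

\medskip\noindent
\textbf{Case 2: $r=1$.}
Here $P=u_1$, $Q=u_m$ and $|C|=m-2\ge2$. It suffices to show that
\begin{equation}\label{goal}
\sigma\ge\min\{3k,\ 2k+m-4\}.
\end{equation}
We measure the exponents of $x$ and $y$ in units of $P_x$ and $Q_y$, respectively. So $P,Q$ have exponent vectors $(1,0),(0,1)$, inner monomials have both exponents strictly between $0$ and $1$, and we may take $\eps(v)=v_x+v_y-1$.

Choose $z\in C$ with $\eps(z)$ minimal. If $v\in C_j$, then the exponents of $vM_j$ are not integers. Hence any factorization of $vM_j$ into $k$ generators involves an element of $C$, and $\eps(v)\ge\eps(z)$ by \eqref{add}. It follows from Lemma~\ref{box}(1) that $z\in C_j$ for all $j$. Since $z$ divides no other element of $C$, it also follows that $|C_j|\ge2$.

Thus \eqref{goal} holds if some $|C_j|\ge|C|$, and also if all $|C_j|\ge3$. So we assume that $|C_j|<|C|$ for all $j$, whence $|C|\ge3$, and that $C_j=\{z,z'\}$ for some $j$. By symmetry we may suppose $z'_y>z_y$. All elements of $C\setminus\{z\}$ are multiples of $z'$, and so $z=u_2$. Put $u=u_{m-1}$, and pick $w\in C\setminus C_{k-1}$. Then $w\ne z$, and Lemma~\ref{box}(3) gives
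\begin{equation}\label{half}
2u_x\le w_x<z_x.
\end{equation}

\smallskip
\textbf{Claim.} \emph{If $j$ is any index with $|C_j|=2$, then $j=0$ and $z_x<2/3$.}

Write again $C_j=\{z,z'\}$. Then $z'$ divides all elements of $C\setminus\{z\}$, and does so properly since $|C|\ge3$. In particular $z'_x\le u_x<z_x$, and so $z'_y>z_y$. By \eqref{add}, we can write
$$
z'M_j=z^cP^\alpha Q^\beta,\qquad c,\alpha,\beta\ge0,\quad c+\alpha+\beta=k.
$$
Take $c$ minimal. Neither $z'$ nor $z'/z$ has an integral exponent vector, so $c\ge2$. We have $PQ\nmid z^2$. Otherwise, replacing $z^2$ by $PQ$ would give an element of $I^k$ dividing $z'M_j$, hence equal to it, with a smaller $c$.

Since $z_x+z_y\ge1$, exactly one of $P,Q$ therefore divides $z^2$. Call it $N$. By Lemma~\ref{edge}(2), $z^2/N$ is inner. Since $N\mid z'M_j$ and $z'$ is inner, we have $N\mid M_j$, whence $(z^2/N)M_j\in I^k$. As $z$ does not divide $z^2/N$, Lemma~\ref{box}(1) shows that $z'$ does. But $\eps(z^2/N)=2\eps(z)\le c\,\eps(z)=\eps(z')$. Hence $z'=z^2/N$, and $z'_x<z_x$ forces $N=P$.

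Thus $z'_x=2z_x-1$ and $z'_y=2z_y<1$. By \eqref{half} we have $2(2z_x-1)<z_x$. Together with $z_x+z_y\ge1$, this gives
$$
1/2<z_x<2/3,\qquad 1/3<z_y<1/2.
$$
Consequently $v=z^3/(PQ)$ is inner, and $v_y<z_y<z'_y$. If $j\ge1$, then $PQ\mid M_j$ and so $vM_j\in I^k$, contrary to Lemma~\ref{box}(1). This proves the claim.

\smallskip
We now know that $|C_0|=2$ and that $|C_j|\ge3$ for $j\ge1$. To get $\sigma\ge3k$, it remains to find four elements of $C_{k-1}$. We have $z\in C_{k-1}$, and $u\in C_{k-1}$ by Lemma~\ref{box}(3). Some $w'\in C_{k-1}$ divides $w$, and then $w'\ne z,u$ and $w'_x<z_x$. Finally, let $v=zu/Q$. By \eqref{half} and the claim,
$$
v_x<3z_x/2<1,\qquad v_y<z_y,\qquad\eps(v)\ge0.
$$
So $v$ is inner, and $vM_{k-1}=zuQ^{k-2}\in I^k$. Hence some $v'\in C_{k-1}$ has $v'_y<z_y$, and therefore $v'_x>z_x$. The four elements $u,w',z,v'$ are distinct. This proves \eqref{goal} and the theorem.
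\end{proof}

\section{Optimality for monomial ideals in $n$ variables}

Let $I\subset K[x_1,\dots,x_n]$ be an $\mm$-primary monomial ideal, where $n\ge2$. For each $i$, the set $\G(I)$ contains a unique power $p_i$ of $x_i$. We call the other elements of $\G(I)$ \emph{nonpure}. In the next two lemmas, we assume given a nonpure $w\in\G(I)$ such that
\begin{equation}\label{w}
wp_i\notin\G(I^2)\quad\text{for all }i\in[1,n].
\end{equation}
The \emph{type} of a monomial $u$ is the set of those $i$ for which the exponent of $x_i$ in $u$ is larger than in $w$. If $u\mid v$, then the type of $u$ is contained in that of $v$. The only monomial of $I$ with empty type is $w$, and $w\notin I^2$. We shall find three generators of $I^2$ of each type with one or two elements.

\begin{Lemma}\label{single}
For each $i$, at least three elements of $\G(I^2)$ have type $\{i\}$.
\end{Lemma}

\begin{proof}
By \eqref{w}, some $ab\in\G(I^2)$, with $a,b\in\G(I)$, properly divides $wp_i$. Neither $a$ nor $b$ equals $p_i$, since the other factor would then properly divide $w$. Choose $g\in\G(I^2)$ dividing $ap_i$. The elements $p_i^2,g,ab$ of $\G(I^2)$ all have type $\{i\}$. We have $g\ne p_i^2$, because $p_i\nmid a$. Since $b$ is not a power of $x_i$, the total degree in the variables other than $x_i$ is larger for $ab$ than for $g$ and $p_i^2$. So the three elements are distinct.
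\end{proof}

\begin{Lemma}\label{pair}
For $i\ne j$, at least three elements of $\G(I^2)$ have type $\{i,j\}$.
\end{Lemma}

\begin{proof}
Write $x=x_i$ and $y=x_j$. For a monomial $u$, let $\bar u$ be obtained from $u$ by setting $x=y=1$. Call $u$ \emph{admissible} if $\bar u\mid\bar w$, that is, if its type is contained in $\{i,j\}$. Call $u$ \emph{mixed} if its type equals $\{i,j\}$. Let $A$ and $B$ be the sets of elements of $\G(I)$ of type $\{i\}$ and $\{j\}$, respectively. Thus $p_i\in A$, $p_j\in B$, and
\begin{equation}\label{sep}
e_x\le w_x<c_x,\qquad c_y\le w_y<e_y\qquad(c\in A,\ e\in B).
\end{equation}
An element of $\G(I^2)$ of type $\{i\}$ is a product of two elements of $A$. Indeed, its factors lie in $A\cup\{w\}$, and if one of them were $w$, the other would be $p_i$, contrary to \eqref{w}. The same holds for $\{j\}$ and $B$.

We suppose that $\G(I^2)$ has at most two mixed elements, and derive a contradiction.

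\medskip\noindent
\textbf{Step 1: choice of an edge.}
Let $I_0=I\cap K[x,y]$. Then $\G(I_0)\subseteq\G(I)$ and $\G(I_0^2)\subseteq\G(I^2)$. The first and last vertices of $I_0$ are $p_i$ and $p_j$. Suppose that some vertex $V$ lies outside $A\cup B$, and let $V',V''$ be its two neighbours. By Lemma~\ref{edge}(1), $V'V$, $V^2$ and $VV''$ belong to $\G(I^2)$. All three are mixed. This is clear if $V$ is mixed. Otherwise $V=w$, and by \eqref{w} each of $V',V,V''$ is nonpure, hence divisible by $xy$.

So all vertices lie in $A\cup B$, and $I_0$ has an edge $(P,Q)$ with $P\in A$ and $Q\in B$. Then $PQ$ is a mixed element of $\G(I^2)$. We extend the weight $\omega$ attached to this edge by giving weight $\omega(P)$ to each variable other than $x,y$. Thus
$$
\omega(P)=\omega(Q)\le\omega(u)\quad\text{for all }u\in\G(I).
$$
We call a monomial $u$ covered if $u/\bar u$ is covered. By Lemma~\ref{edge}(2) and \eqref{sep}, $w$ is not covered.

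\medskip\noindent
\textbf{Step 2: the second mixed generator.}
Let $u\in\G(I)$ be admissible and not covered. Among the elements $z\in\G(I)$ which are not covered and satisfy $\bar z\mid\bar u$, take one of least weight. Then $zP,zQ\in\G(I^2)$. For suppose that $cc'$, with $c,c'\in\G(I)$, properly divides one of them. Then $\bar c,\bar c'$ divide $\bar u$, and $c,c'$ have smaller weight than $z$. So both are covered, and then so is $z$ by Lemma~\ref{edge}(3), a contradiction.

The monomials $PQ,zP,zQ$ are distinct. If $z\notin A\cup B$, all three are mixed, by the argument of Step 1. Hence either $z\in A$ and $zQ$ is mixed, or $z\in B$ and $zP$ is mixed. In both cases $\G(I^2)$ has a mixed element $g\ne PQ$ with $\bar g\mid\bar u$. By our assumption, $g$ does not depend on $u$.

From now on, $z$ denotes the element obtained for $u=w$. Exchanging $x$ and $y$ if necessary, we assume $z\in A$. Thus the mixed elements of $\G(I^2)$ are exactly $PQ$ and $zQ$, and
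\begin{equation}\label{zmin}
\bar z\mid\bar u\quad\text{and}\quad\omega(z)\le\omega(u)
\end{equation}
for every admissible $u\in\G(I)$ which is not covered.

\medskip\noindent
\textbf{Step 3: a descent.}
The admissible monomial $wQ$ is divisible neither by $PQ$ nor by $zQ$. Since $(wQ)_x\le2w_x$, it is not divisible by a product of two elements of $A$ either. So it is divisible by an element $ab\in\G(I^2)$ of type $\{j\}$, with $a,b\in B$. By \eqref{sep}, we then have
\begin{equation}\label{ab}
a,b\in B,\qquad a_y,b_y<Q_y,\qquad ab\text{ has type }\{j\}.
\end{equation}
Among all pairs $a,b$ satisfying \eqref{ab}, fix one with $\omega(ab)$ minimal. Let
$$
A'=\{c\in A\ :\ \omega(cQ)\le\omega(ab)\}.
$$

\textbf{Claim.} \emph{Let $c\in A$ and $e\in B$ with $e_y\le Q_y$. Assume that $ce$ is admissible and that $\omega(ce)\le\omega(ab)$. Then $ce$ is divisible by $PQ$, by $zQ$, or by a product $dd'$ with $d,d'\in A'$ and $d_x,d'_x<c_x$.}

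Indeed, take an element of $\G(I^2)$ dividing $ce$. If it is not mixed, write it as $dd'$ with both factors in $A$ or both in $B$. It divides $ce$ properly, since $ce$ is mixed, and so $\omega(dd')<\omega(ab)$. If $d,d'\in B$, then \eqref{sep} gives $d_y,d'_y<e_y\le Q_y$, contrary to the choice of $a,b$. Hence $d,d'\in A$, and \eqref{sep} gives $d_x,d'_x<c_x$. Finally $\omega(dQ),\omega(d'Q)\le\omega(dd')$, so $d,d'\in A'$. This proves the claim.

\smallskip
Applying the claim with $e=Q$, we see that for each $c\in A'\setminus\{P,z\}$ there are $d,d'\in A'$ with $dd'\mid cQ$ and $d_x,d'_x<c_x$. Set $\xi=\min\{P_x,z_x\}$. By induction on $c_x$, it follows that
\begin{equation}\label{xi}
\begin{array}{ll}
c_x\ge\xi&\text{for all }c\in A',\\[2pt]
c_x+Q_x\ge2\xi&\text{for all }c\in A'\setminus\{P,z\}.
\end{array}
\end{equation}

\medskip\noindent
\textbf{Step 4: the products $Pa$ and $zb$.}
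The claim applies to $Pa$, since $\omega(P)\le\omega(b)$. By Lemma~\ref{edge}(2), $a$ is not covered. So \eqref{zmin} shows that $zb$ is admissible and that $\omega(zb)\le\omega(ab)$, and the claim applies to $zb$ as well. Since $a,b\ne Q$, we have $PQ\nmid Pa$ and $zQ\nmid zb$. Moreover, the two relations
\begin{equation}\label{both}
zQ\mid Pa,\qquad PQ\mid zb
\end{equation}
cannot both hold, since they would give $Q^2\mid ab$, contrary to \eqref{ab}.

\smallskip
\textbf{Case $z_x\le P_x$.} By \eqref{xi}, no $d\in A'$ has $d_x<z_x$. The claim then gives $PQ\mid zb$. So the first relation in \eqref{both} fails, and $dd'\mid Pa$ for some $d,d'\in A'$. Multiplying, we get $dd'Q\mid zab$. As $d'_x\ge z_x$, this implies $(ab)_x\ge d_x>w_x$. But $ab$ has type $\{j\}$, a contradiction.

\smallskip
\textbf{Case $z_x>P_x$.} By \eqref{xi}, no $d\in A'$ has $d_x<P_x$. The claim then gives $zQ\mid Pa$. So the second relation in \eqref{both} fails, and $dd'\mid zb$ for some $d,d'\in A'$ with $d_x,d'_x<z_x$. We have
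$$
d_x+Q_x<z_x+Q_x\le P_x+a_x<2P_x=2\xi.
$$
Hence $d=P$ by \eqref{xi}, and likewise $d'=P$. Multiplying $zQ\mid Pa$ by $P^2\mid zb$, we get $PQ\mid ab$. This again contradicts the type of $ab$, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
In view of Proposition~\ref{gas}, only the lower bound remains to be shown. If some nonpure $w\in\G(I)$ satisfies \eqref{w}, then Lemmas~\ref{single} and~\ref{pair} give
$$
\mu(I^2)\ge3n+3\binom n2=3\binom{n+1}2.
$$
Otherwise, for each of the $m-n$ nonpure generators $w$, we may choose $l$ with $wp_l\in\G(I^2)$. These products are distinct, because $w$ is recovered from $wp_l$ by reducing the exponent of each $x_i$ modulo $\deg p_i$. Next, for $i\le j$, choose $g_{ij}\in\G(I^2)$ dividing $p_ip_j$. The least power of $x_i$ in $I^2$ is $p_i^2$, so the set of variables occurring in $g_{ij}$ is exactly $\{x_i,x_j\}$. Hence the $g_{ij}$ are distinct. None of them has the form $wp_l$ with $w$ nonpure, since then $l\in\{i,j\}$ and $w$ would divide $p_i$ or $p_j$. As $m-n\ge n(n+1)$, we conclude that
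$$
\mu(I^2)\ge m-n+\binom{n+1}2\ge3\binom{n+1}2.\qedhere
$$
\end{proof}

\medskip
Theorem~\ref{many} answers the second question raised at the end of \cite{EHS}. The first one has a short affirmative answer, which we record. Let $I\subset K[x,y]$ be a monomial ideal whose generators $u_1,\dots,u_m$ have degrees in $[d_1,d_1+d]$. The $2m-1$ monomials $u_1u_1,\dots,u_1u_m,u_2u_m,\dots,u_mu_m$ have distinct exponents of $x$, and degrees at most $2d_1+2d$. An element of $\G(I^2)$ has degree at least $2d_1$, so it divides at most $2d+1$ of them. Hence $\mu(I^2)\ge(2m-1)/(2d+1)$, which tends to infinity with $m$ when $d$ is fixed.

\medskip
We leave two problems open, both on $\mm$-primary monomial ideals in $n\ge3$ variables. First, what is the smallest number that can replace $n(n+2)$ in Theorem~\ref{many}? For $n=2$ it is $6$, by Theorem~\ref{two}. Second, what is the least value of $\mu(I^k)$ when $k\ge3$ and $\mu(I)$ is large?

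\end{document}
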